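\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\kt}{\widetilde\kappa}

\begin{document}

\title[Short proofs for a randomly structured branching population]{Short proofs for estimation in a randomly structured branching population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffmann and Marguet studied a dividing population whose trait follows a diffusion and is observed at birth. They gave rates for kernel estimators of the invariant and transition densities, and a central limit theorem for an estimator of the division rate. We give short proofs based on the Green function of the killed diffusion and on one orthogonality inequality, valid on every finite subset of the genealogical tree. The proofs allow trees of any shape and slower mixing. We also correct the original statements in three places, and show by counterexamples that they fail as printed.
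\end{abstract}

\maketitle

{\small\noindent\textbf{Mathematics Subject Classification (2020)}: 62G05, 62M05, 60J80, 60J60.\\
\textbf{Keywords}: Bifurcating Markov chains, kernel estimation, Green function, martingale differences.}

\section{Introduction}

\subsection{Motivation}
Bifurcating Markov chains describe traits passed from a cell to its two daughters. Their limit theory was developed by Guyon \cite{Guyon} and Bitseki Penda {\it et al.} \cite{BDG}. For nonparametric inference, see Doumic {\it et al.} \cite{DHKR}, Bitseki Penda and Olivier \cite{BO} and Bitseki Penda {\it et al.} \cite{BHO}. More recently, Bitseki Penda and Delmas \cite{BD1} identified $1/\sqrt2$ as the critical ergodic rate for empirical means, and in \cite{BD2} they proved a central limit theorem for the kernel estimator of the invariant density, even beyond that rate. Weibel \cite{Weibel} proved a law of large numbers on subsets of arbitrary shape when sisters are conditionally independent. The usual way to bound a variance in this literature is to compute the covariance of each pair of individuals from their last common ancestor.

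We consider the model of Hoffmann and Marguet \cite{HM}. During the life of an individual born with trait $x\in\mathcal X$, the trait solves
$$d\phi(t)=r(\phi(t))\,dt+\sigma(\phi(t))\,dW_t,\qquad \phi(0)=x .$$
Division occurs at rate $B(\phi(t))$. If $Z$ is the trait at division, the daughters receive $\theta Z$ and $(1-\theta)Z$, where $\theta$ is independent with density $\kappa$. Either $\mathcal X=\R$, or $\mathcal X=[0,L]$ and the diffusion is reflected at the endpoints. (An open interval is allowed in \cite{HM}, but with the coefficients used there the trait would exit through any finite endpoint.)

\subsection{Statistical setting}
Let $\T=\bigcup_{m\ge0}\{0,1\}^m$. An individual $u\in\T$ has generation $|u|$, mother $u^-$ and trait at birth $X_u$. Put $\T_n=\{u:|u|\le n\}$ and $\mathcal F_m=\sigma(X_u,u\in\T_m)$. Given $\mathcal F_m$, the individuals of generation $m$ divide independently. We write $\mu$ for the law of $X_\emptyset$, $\mathcal P_i(x,\cdot)$ for the law of $X_{ui}$ given $X_u=x$, and $\cQ=(\mathcal P_0+\mathcal P_1)/2$. The kernel $\cQ$ has a density $q(x,y)$ and an invariant density $\nu$.

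We observe $(X_u)_{u\in\U_n}$, where $\U_n$ is a deterministic finite set that contains the mother of each of its non-root elements. We only require that
$$N=|\U_n|\longrightarrow\infty ,$$
so the regular incomplete trees of \cite{HM} are included. With $\U_n^\star=\U_n\setminus\{\emptyset\}$, set
$$\cM_n(\psi)=\frac1{N-1}\sum_{u\in\U_n^\star}\psi(X_{u^-},X_u),\qquad \cQ\psi(x)=\int\psi(x,y)q(x,y)\,dy .$$

\subsection{Main results}
Theorem \ref{thm:np} gives the nonparametric rates of \cite[Theorem 12]{HM}. Theorem \ref{thm:par} gives consistency and asymptotic normality of the parametric estimator \cite[Theorems 18 and 22]{HM}. No result of \cite{HM} is used. There are two ideas.

First, we split each summand of $\cM_n(\psi)$ into martingale increments and group these by their lag $j$. An increment of lag $j$ is orthogonal to all but $2^{j+1}$ increments of the same lag, and this gives the variance bound at once. There is no expansion over common ancestors, no interpolation between norms, and no distinction between thin and thick trees. The decomposition by lag is the one used for time series by Hannan \cite{Hannan} and McLeish \cite{McLeish}.

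Second, we write the density of $Z$ through the classical Green function \cite{IM,BS}. One Riccati comparison then replaces the local time estimates, the hitting time argument and the heat kernel bounds of \cite{HM}. On $[0,L]$ the same formula shows that the log-likelihood ratios are bounded, so that no truncation is needed.

The bias estimates, the treatment of the quotient and the Taylor expansion of the contrast are textbook steps \cite{Tsybakov,vdV}, as they are in \cite{HM}.

Our statements differ from the printed ones in three places. In each of them the printed statement is false, as the Appendix shows.
\begin{itemize}
\item[i)] On an incomplete tree we take $\kappa$ symmetric. The proofs in \cite{HM} treat every lineage as a chain with kernel $\cQ$, which needs this. On the full tree no symmetry is required.
\item[ii)] We state the H\"older conditions that the bias computation of \cite{HM} actually uses. The definition given there only constrains $q$ on two lines.
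\item[iii)] The asymptotic covariance of the parametric estimator contains an extra term, due to the correlation between sisters.
\end{itemize}

\subsection{Organisation of the paper}
Section \ref{sec:model} states the assumptions and the two basic estimates. Section \ref{sec:stat} presents the estimators and the theorems, and Section \ref{sec:proofs} contains the proofs. The counterexamples are in Section \ref{sec:app}; the proofs do not depend on them.

\section{The cell division model}\label{sec:model}

\subsection{Assumptions and transition density}
The coefficients $r$ and $\sigma$ are measurable, and $\cL f=\frac12\sigma^2f''+rf'$.

\begin{assumption}\label{as:R}
We have $\mathcal X=\R$, $B$ is continuous, and for some positive $r_i,\sigma_i,b_i$ and $\gamma\ge0$,
$$|r(x)|\le r_1(1+|x|),\qquad \sigma_1\le\sigma(x)\le\sigma_2,\qquad b_1\le B(x)\le b_1+b_2|x|^\gamma .$$
Moreover $x\,r(x)\le0$ for $|x|\ge r_2$.
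\end{assumption}

\begin{assumption}\label{as:kappa}
The density $\kappa$ is supported in $[\varepsilon,1-\varepsilon]$ for some $\varepsilon>0$. Either $\kappa(z)=\kappa(1-z)$ for all $z$, or $\U_n=\T_n$.
\end{assumption}

Relabelling each pair of sisters by a fair coin replaces $\kappa$ by $\kt(z)=\frac12(\kappa(z)+\kappa(1-z))$. It changes neither $\cQ$ nor, on the full tree, any of our statistics. \emph{In the proofs we therefore assume $\kappa=\kt$}, so that $\mathcal P_0=\mathcal P_1=\cQ$.

We use the standard formula for the Green function of a killed scalar diffusion (\cite[Chapter 4]{IM}, \cite[Chapter II, nos.\ 10--11]{BS}). The equation $\cL f=Bf$ has a positive increasing solution $f_+$ and a positive decreasing solution $f_-$, with locally absolutely continuous derivatives and with $f_+'(0)=f_-'(L)=0$ in the reflected case, for which the following holds. Starting from $x$, the expected time spent in $dw$ before killing at rate $B$ is $g(x,w)\,dw/B(w)$, where
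\begin{equation}\label{eq:green}
g(x,w)=\frac{2B(w)}{\sigma(w)^2}\,\frac{f_+(x\wedge w)\,f_-(x\vee w)}{(f_+'f_--f_+f_-')(w)} .
\end{equation}
Hence $g(x,\cdot)$ is the density of $Z$. With $g(x,w)=0$ for $w\notin\mathcal X$, we get
\begin{equation}\label{eq:q}
q(x,y)=\int g(x,y/z)\,\kt(z)\,\frac{dz}z .
\end{equation}

\begin{prop}\label{prop:bounds}
Let $V(x)=x^2$. Under Assumptions \ref{as:R} and \ref{as:kappa}, for every $M>0$,
\begin{gather}
c_M\mathbf 1_{\{|x|\le M\}}\le q(x,y)\le C_M\qquad(x\in\R,\ |y|\le M),\label{eq:twosided}\\
\cQ V\le\tfrac34V+C,\qquad \cQ V^2\le\tfrac34V^2+C.\label{eq:drift}
\end{gather}
The positive constants depend only on those in the assumptions and, for $c_M$ and $C_M$, on $M$.
\end{prop}

\subsection{Convergence of empirical measures}
Put $|\varphi|_V=\sup|\varphi|/(1+V)$. Harris' theorem \cite[Theorem 1.2]{HaMa} applies to any kernel that satisfies $\cQ V\le aV+C$ with $a<1$ and is minorised, on each set $\{V\le M\}$, by a fixed nonzero measure. It yields a unique invariant law $\nu$ and constants $C_0$ and $\rho<1$, depending only on the constants in these conditions, such that
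\begin{equation}\label{eq:erg}
|\cQ^m\varphi-\nu(\varphi)|_V\le C_0\rho^m|\varphi-\nu(\varphi)|_V\qquad(m\ge0).
\end{equation}
By Proposition \ref{prop:bounds}, this holds in our model. We always use the version $\nu(y)=\int\nu(dx)q(x,y)$ of the invariant density.

The next inequality uses only the branching property. We write $\|\cdot\|$ for the $L^2$ norm of a random variable.

\begin{prop}\label{prop:lag}
Let $A\subset\T\setminus\{\emptyset\}$ be finite, let $\psi$ be bounded and measurable, and put $\xi_u=\psi(X_{u^-},X_u)$. Suppose that $\|\E[\xi_u\,|\,\mathcal F_{|u|-j}]\|\le\delta_j$ for all $u\in A$ and $0\le j\le|u|$. Then
$$\Big\|\sum_{u\in A}\xi_u\Big\|\le|A|^{1/2}\sum_{j\ge0}\big(2^{j+1}\wedge|A|\big)^{1/2}\,\delta_j .$$
\end{prop}

\section{Statistical estimation}\label{sec:stat}

\subsection{Nonparametric estimation of $\nu$ and $q$}
Fix $\alpha,\beta,R>0$, and points $x_0,y_0$ with bounded open interval neighbourhoods $I,J$. Let $|\varphi|_{\cH^\beta(I)}$ be the sum of $\sup_I|\varphi|$ and the $(\beta-l)$-H\"older constant of $\varphi^{(l)}$ on $I$, where $l$ is the largest integer strictly below $\beta$. Let $G$ be bounded and compactly supported, with $\int t^lG(t)\,dt=\mathbf 1_{\{l=0\}}$ for $0\le l\le k$, where $k>\alpha\vee\beta$. Put $G_h=h^{-1}G(\cdot/h)$.

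The estimators and bandwidths are those of \cite{HM}:
$$\widehat\nu_n(y)=\frac1N\sum_{u\in\U_n}G_h(y-X_u),\qquad
\widehat q_n(x_0,y_0)=\frac{\cM_n(\psi_n)}{\widehat\nu_n(x_0)\vee\varpi_n},$$
where $\psi_n(x,y)=G_{h_1}(x_0-x)G_{h_2}(y_0-y)$, $0<\varpi_n\to0$, and
$$h=N^{-1/(2\beta+1)},\qquad h_1^{\alpha\wedge\beta}=h_2^\beta=N^{-s/(2s+1)},\qquad \frac1s=\frac1{\alpha\wedge\beta}+\frac1\beta .$$

\begin{thm}\label{thm:np}
Let Assumptions \ref{as:R} and \ref{as:kappa} hold, and let \eqref{eq:erg} hold with $\rho<1/\sqrt2$. Suppose that $\mu$ has a locally bounded density and that $\mu(V^2)<\infty$. Then the following hold for $n$ large.
\begin{itemize}
\item[(a)] If $|\nu|_{\cH^\beta(J)}\le R$, then
$$\|\widehat\nu_n(y_0)-\nu(y_0)\|\lesssim N^{-\beta/(2\beta+1)} .$$
\item[(b)] If $|\nu|_{\cH^\beta(I)}$, $|q(\cdot,y_0)|_{\cH^\alpha(I)}$ and $\sup_{x\in I}|q(x,\cdot)|_{\cH^\beta(J)}$ are at most $R$, then
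$$\|\widehat q_n(x_0,y_0)-q(x_0,y_0)\|\lesssim\varpi_n^{-1}N^{-s/(2s+1)} .$$
\end{itemize}
Both bounds are uniform over all models $(r,\sigma,B,\kappa)$ that satisfy these hypotheses with the same constants.
\end{thm}

We add two comments. {\bf 1)} The class $\mathbb Q_{1/2}$ of \cite{HM} is defined by \eqref{eq:erg} with $\rho\le1/2$ and bounded $C_0$, so it is covered. {\bf 2)} If $q(x,\cdot)$ is $\beta$-H\"older on $I$ and $J$ uniformly in $x$, the conditions on $\nu$ follow by integrating in $x$. This is how they are obtained in \cite{HM}, and our hypotheses are weaker.

\subsection{Parametric estimation of the division rate}
Now $r,\sigma,\kappa$ are known, $B=B_\vartheta$ depends on a parameter, and $\mu$ is arbitrary.

\begin{assumption}\label{as:par}
The diffusion is reflected in $[0,L]$, $r$ is bounded and $0<\sigma_1\le\sigma\le\sigma_2$. The set $\Theta\subset\R^d$ is compact, $(\vartheta,x)\mapsto B_\vartheta(x)$ is continuous and positive, and $\vartheta\mapsto B_\vartheta$ is one-to-one.
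\end{assumption}

Let $\widehat\vartheta_n$ maximise $a\mapsto\prod_{u\in\U_n^\star}q_a(X_{u^-},X_u)$ over $\Theta$. Put $\Gamma=\nabla_\vartheta\log q_\vartheta$. With $X_\emptyset\sim\nu_\vartheta$ and $\Gamma_i=\Gamma(X_\emptyset,X_i)$, define
$$\Psi=\tfrac12\E\big[\Gamma_0\Gamma_0^T+\Gamma_1\Gamma_1^T\big],\qquad
\Xi=\tfrac12\E\big[\Gamma_0\Gamma_1^T+\Gamma_1\Gamma_0^T\big].$$
Thus $\Psi$ is the Fisher information of \cite{HM}. Let $\mathbb S_n$ be the set of $u\in\U_n^\star$ whose sister also belongs to $\U_n$.

\begin{thm}\label{thm:par}
Let Assumptions \ref{as:kappa} and \ref{as:par} hold, and let $\vartheta$ be the true parameter.
\begin{itemize}
\item[(a)] $\widehat\vartheta_n\to\vartheta$ in probability.
\item[(b)] Suppose that $a\mapsto B_a(x)$ is $C^3$ on the interior of $\Theta$, with derivatives bounded uniformly in $(a,x)$. If $\vartheta$ is interior, $\Psi$ is invertible and $|\mathbb S_n|/N\to\pi$, then in distribution
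$$\sqrt N\,(\widehat\vartheta_n-\vartheta)\longrightarrow\mathcal N\big(0,\ \Psi^{-1}+\pi\,\Psi^{-1}\Xi\,\Psi^{-1}\big).$$
\end{itemize}
\end{thm}

Again we add two comments. {\bf 1)} The condition on $\mathbb S_n$ always holds along subsequences. A single lineage has $\pi=0$, which gives the covariance $\Psi^{-1}$ stated in \cite{HM}. The full tree has $\pi=1$. The contrast is then a composite likelihood, and the limit has the usual sandwich form \cite{VRF}. {\bf 2)} Unlike \cite{HM}, we assume neither $\rho\le1/2$, nor stationarity, nor that the functions $B_\vartheta$ are ordered. Injectivity of $\vartheta\mapsto B_\vartheta$ is necessary for (a), and is tacit in \cite{HM}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:bounds}}
{\it Step 1).} The function $a=f_+'/f_+$ is finite and nonnegative on $\R$, and almost everywhere
$$a'=2(B-ra)/\sigma^2-a^2 .$$
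Choose $K\ge1$ such that $|2r/\sigma^2|\le K$ and $1/K\le2B/\sigma^2\le K$ on $[-M-1,M+1]$. On this interval,
$$a\ge4K\ \Longrightarrow\ (1/a)'\ge\frac12,\qquad\qquad a\le\frac1{4K^2}\ \Longrightarrow\ a'\ge\frac1{2K}.$$
Follow $a$ to the left from a point $w\in[-M,M]$. If $a(w)>4K$, then $1/a$ reaches $0$ before $w-1$. If $a(w)<1/(4K^2)$, then $a$ becomes negative before $w-1$. Both are impossible. So $a_+=f_+'/f_+$ lies in $[1/(4K^2),4K]$ on $[-M,M]$, and by reflection so does $a_-=-f_-'/f_-$.

Formula \eqref{eq:green} reads
\begin{equation}\label{eq:H}
g(x,w)=\frac{2B(w)}{\sigma(w)^2}\,\frac{H(x,w)}{a_+(w)+a_-(w)},\qquad
H(x,w)=\begin{cases}\exp(-\int_x^wa_+),&x\le w,\\ \exp(-\int_w^xa_-),&x\ge w.\end{cases}
\end{equation}
We have $H\le1$ everywhere and $H\ge e^{-8KM}$ on $[-M,M]^2$. Hence $g$ satisfies bounds of the form \eqref{eq:twosided}. Using them with $M/\varepsilon$ in \eqref{eq:q} gives \eqref{eq:twosided}.

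\smallskip\noindent{\it Step 2).} Let $p\in\{2,4\}$. By Assumption \ref{as:R}, $\cL x^p\le\frac13b_1x^p+D$ for some $D>0$. So $F(x)=\frac32(x^p+D/b_1)$ satisfies $\cL F\le b_1(F-x^p)\le B(F-x^p)$. Put $e_t=\exp(-\int_0^tB(\phi(v))\,dv)$. By It\^o's formula,
$$e_tF(\phi(t))+\int_0^te_v\,B(\phi(v))\,\phi(v)^p\,dv$$
is a nonnegative local supermartingale. Therefore $\E_x[Z^p]\le F(x)$. Since $\E[\theta^p]\le\E[\theta]=\frac12$, we obtain \eqref{eq:drift}. \qed

\subsection{Proof of Proposition \ref{prop:lag}}
Write $\E_m=\E[\,\cdot\,|\,\mathcal F_m]$ for $m\ge0$, and $\E_{-1}=0$. Then
$$\xi_u=\sum_{j=0}^{|u|}D_{u,j},\qquad D_{u,j}=\E_{|u|-j}\,\xi_u-\E_{|u|-j-1}\,\xi_u,\qquad\|D_{u,j}\|\le\delta_j .$$
Fix $j$, and take $u,v\in A$ of generation at least $j$.

If $|u|>|v|$, then $D_{v,j}$ is $\mathcal F_{|u|-j-1}$-measurable, so it is orthogonal to $D_{u,j}$. Suppose next that $|u|=|v|>j$, and let $w$ be the ancestor of $u$ in generation $|u|-j-1$. The variable $D_{u,j}$ is a function of $(X_w,X_{w0},X_{w1})$ and is centred given $\mathcal F_{|w|}$. If $v$ does not descend from $w$, then $D_{u,j}$ and $D_{v,j}$ are independent given $\mathcal F_{|w|}$, hence again orthogonal. Finally, generation $j$ has only $2^j$ members.

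So for each $u$, at most $2^{j+1}\wedge|A|$ of the $D_{v,j}$ fail to be orthogonal to $D_{u,j}$, and
$$\Big\|\sum_{u\in A,\ |u|\ge j}D_{u,j}\Big\|^2\le|A|\,\big(2^{j+1}\wedge|A|\big)\,\delta_j^2 .$$
Take square roots and sum over $j$. \qed

\subsection{Proof of Theorem \ref{thm:np}}
Iterating \eqref{eq:drift} gives $\sup_u\|1+V(X_u)\|\lesssim1$ and $\cQ^mV(0)\le4C$. Applying \eqref{eq:erg} to truncations of $V$, we deduce $\nu(V)\le4C$. So for a fixed large $M$, \eqref{eq:twosided} gives
\begin{equation}\label{eq:lower}
\nu(x_0)\ge c_M\,\nu([-M,M])\ge c_M/2 .
\end{equation}

\smallskip\noindent{\it Step 1): fluctuations.} Let $\psi$ be bounded, and suppose that $\varphi=\cQ(\cQ\psi)$ satisfies $\sup|\varphi|\lesssim1$. Put $\xi_u=\psi(X_{u^-},X_u)-\nu(\cQ\psi)$, and note that $\nu(\cQ\psi)=\nu(\varphi)$. For $j\ge2$, if $v$ is the ancestor of $u$ in generation $|u|-j$, then by \eqref{eq:erg}
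$$\big|\E[\xi_u\,|\,\mathcal F_{|u|-j}]\big|=|\cQ^{j-2}\varphi(X_v)-\nu(\varphi)|\lesssim\rho^j\,(1+V(X_v)).$$
We may thus take $\delta_j\lesssim\rho^j$ for $j\ge2$, and $\delta_0=\delta_1=\max_u\|\xi_u\|$. Since $\sqrt2\rho<1$, Proposition \ref{prop:lag} gives
\begin{equation}\label{eq:var}
\|\cM_n(\psi)-\nu(\cQ\psi)\|\lesssim N^{-1/2}\Big(1+\max_{u\in\U_n^\star}\|\psi(X_{u^-},X_u)\|\Big).
\end{equation}

By \eqref{eq:twosided} and the hypothesis on $\mu$, the densities of $X_u$ and $(X_{u^-},X_u)$ are locally bounded, uniformly in $u$. For $\psi(x,y)=G_h(y_0-y)$, \eqref{eq:twosided} gives $|\cQ\psi|\lesssim1$, and the maximum in \eqref{eq:var} is $\lesssim h^{-1/2}$. Including the root changes the average by $O(1/(Nh))$. For $\psi=\psi_n$, \eqref{eq:twosided} gives $|\cQ\psi_n|\lesssim|G_{h_1}(x_0-\cdot)|$ and then $|\cQ(\cQ\psi_n)|\lesssim1$, and the maximum is $\lesssim(h_1h_2)^{-1/2}$. Therefore
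\begin{equation}\label{eq:fluct}
\begin{aligned}
\|\widehat\nu_n(y_0)-G_h\star\nu(y_0)\|&\lesssim(Nh)^{-1/2}=N^{-\beta/(2\beta+1)},\\
\|\cM_n(\psi_n)-\nu(\cQ\psi_n)\|&\lesssim(Nh_1h_2)^{-1/2}=N^{-s/(2s+1)} .
\end{aligned}
\end{equation}

\smallskip\noindent{\it Step 2): bias.} Taylor's formula and the moment conditions on $G$ give $|G_h\star\nu(y_0)-\nu(y_0)|\lesssim h^\beta$. This proves (a). Under the hypotheses of (b), the function $\nu\,q(\cdot,y_0)$ has bounded $\cH^{\alpha\wedge\beta}(I)$ norm. Integrating first in $y$ and then in $x$, we get in the same way
\begin{align*}
\nu(\cQ\psi_n)&=\int G_{h_1}(x_0-x)\,\nu(x)q(x,y_0)\,dx+O(h_2^\beta)\\
&=\nu(x_0)q(x_0,y_0)+O\big(N^{-s/(2s+1)}\big).
\end{align*}

\smallskip\noindent{\it Step 3): the quotient.} By \eqref{eq:lower}, $\varpi_n\le\nu(x_0)$ for $n$ large, uniformly over the models. Replacing $\widehat\nu_n(x_0)$ by $\widehat\nu_n(x_0)\vee\varpi_n$ can then only bring it closer to $\nu(x_0)$. Hence
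$$\varpi_n\,|\widehat q_n(x_0,y_0)-q(x_0,y_0)|\le|\cM_n(\psi_n)-\nu(x_0)q(x_0,y_0)|+R\,|\widehat\nu_n(x_0)-\nu(x_0)| .$$
Steps 1 and 2 bound the first term. Part (a) at $x_0$ bounds the second, and $s<\beta$. This proves (b). \qed

\subsection{Proof of Theorem \ref{thm:par}}
{\it Step 1): the contrast is bounded.} Define the scale function $S$ and the speed density $\fm$ by $S'(x)=\exp(-\int_0^x2r/\sigma^2)$ and $\fm=2/(\sigma^2S')$. Then $\cL f=(f'/S')'/\fm$. Normalise $f_+(0)=f_-(L)=1$, so that
$$f_+(x)=1+\int_0^x(S(x)-S(t))\,\fm(t)B_a(t)f_+(t)\,dt,$$
with the mirror equation for $f_-$. Iteration writes $f_\pm$ as a series. Its $l$-th term is the integral of $B_a(t_1)\cdots B_a(t_l)$ against a positive measure of mass at most $C^l/l!$ that does not depend on $a$. Hence $f_\pm\ge1$ is continuous in $(a,x)$, and in case (b) it has bounded $a$-derivatives up to order three.

The Wronskian $(f_+'f_--f_+f_-')/S'$ is constant, equal to $W_a=\int_0^L\fm B_af_+>0$. So \eqref{eq:green} becomes $g_a(x,w)=\fm(w)\,\bar g_a(x,w)$, where
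$$\bar g_a(x,w)=B_a(w)\,f_+(x\wedge w)\,f_-(x\vee w)/W_a .$$
This function is continuous and positive on the compact set $\Theta\times[0,L]^2$, and in case (b) it has bounded $a$-derivatives up to order three.

Put $\lambda(y)=\int_{y/L}^1\fm(y/z)\kappa(z)\,dz/z$, which is positive on $[0,\varepsilon L]$. By \eqref{eq:q}, $q_a(x,y)=0$ where $\lambda(y)=0$. Elsewhere, $q_a(x,y)/\lambda(y)$ is the mean of $\bar g_a(x,\cdot)$ under a probability measure that depends only on $y$. Consequently
$$\ell_a=\log(q_a/\lambda)\qquad(\text{with }\ell_a=0\text{ where }\lambda=0)$$
is bounded, and continuous in $a$ for the supremum norm. In case (b) its $a$-derivatives up to order three are bounded. The estimator $\widehat\vartheta_n$ maximises $\cM_n(\ell_a)$.

\smallskip\noindent{\it Step 2): law of large numbers.} We write $\cQ,\nu$ for $\cQ_\vartheta,\nu_\vartheta$. The bound $q_\vartheta(x,y)\ge c\lambda(y)$ is Doeblin's condition. So $\nu$ exists, $\nu\ge c\lambda$, and $\cQ^m(x,\cdot)\to\nu$ in total variation geometrically and uniformly in $x$. For bounded $\psi$, the numbers $\delta_j$ attached to $\psi-\nu(\cQ\psi)$ are therefore summable. By Proposition \ref{prop:lag} and dominated convergence, for any deterministic $A_n\subset\U_n^\star$,
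\begin{equation}\label{eq:lln}
\Big\|\frac1N\sum_{u\in A_n}\big(\psi(X_{u^-},X_u)-\nu(\cQ\psi)\big)\Big\|\le\sum_{j\ge0}\Big(\frac{2^{j+1}}N\wedge1\Big)^{1/2}\delta_j\longrightarrow0 .
\end{equation}

\smallskip\noindent{\it Step 3): identifiability.} Suppose that $q_a(x,\cdot)=q_\vartheta(x,\cdot)$ almost everywhere, for $\nu$-almost every $x$. The moments $\E_x[(\theta Z)^l]=\E[\theta^l]\,\E_x[Z^l]$ determine the law of $Z$. By continuity, $\bar g_a=\bar g_\vartheta$ on $[0,\varepsilon L]\times[0,L]$.

Taking $w=L$ shows that $f_+^a$ and $f_+^\vartheta$ are proportional on $[0,\varepsilon L]$. Since $\cL f_+=Bf_+$, we get $B_a=B_\vartheta$ there. Taking $x=0$ gives
$$B_af_-^a/W_a=B_\vartheta f_-^\vartheta/W_\vartheta\quad\text{on }[0,L].$$
So $\Delta=f_-^a/W_a-f_-^\vartheta/W_\vartheta$ solves $\cL\Delta=0$ on $[0,L]$ and vanishes on $[0,\varepsilon L]$. Then $\Delta\equiv0$, whence $B_a=B_\vartheta$ and $a=\vartheta$.

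\smallskip\noindent{\it Step 4): consistency.} By \eqref{eq:lln}, $\cM_n(\ell_a)\to\nu(\cQ\ell_a)$ in probability. The convergence is uniform in $a$, because $\Theta$ is compact and $a\mapsto\ell_a$ is continuous in supremum norm. The limit is continuous in $a$. The difference $\nu(\cQ\ell_\vartheta)-\nu(\cQ\ell_a)$ is a mean Kullback--Leibler divergence, which is positive for $a\ne\vartheta$ by Step 3. This proves (a).

\smallskip\noindent{\it Step 5): asymptotic normality.} Step 1 allows us to differentiate $\int q_a(x,y)\,dy=1$ twice. This gives $\cQ\Gamma=0$ and $\nu(\cQ\nabla^2\ell_\vartheta)=-\Psi$. With probability tending to one, the gradient of $\cM_n(\ell_a)$ vanishes at $\widehat\vartheta_n$. By Taylor's formula, \eqref{eq:lln} and (a),
\begin{equation}\label{eq:taylor}
\cM_n(\Gamma)=\big(\Psi+o_{\mathbb P}(1)\big)(\widehat\vartheta_n-\vartheta).
\end{equation}

As in \cite{Guyon,BSG}, reveal the divisions one mother $w$ at a time, generation by generation. The vectors $\sum_{i:\,wi\in\U_n}\Gamma(X_w,X_{wi})$ are bounded martingale differences with sum $(N-1)\cM_n(\Gamma)$. Let $\Lambda(x)=\E[\Gamma_0\Gamma_1^T\,|\,X_\emptyset=x]$, which is a symmetric matrix because sisters are exchangeable. By \eqref{eq:lln}, the sum of the conditional covariances divided by $N$ satisfies
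$$\frac1N\sum_{u\in\U_n^\star}\cQ(\Gamma\Gamma^T)(X_{u^-})+\frac1N\sum_{u\in\mathbb S_n}\Lambda(X_{u^-})\longrightarrow\Psi+\pi\,\Xi$$
in probability. A martingale array with uniformly vanishing increments, whose summed conditional covariances converge in probability to a constant, is asymptotically centred Gaussian with that covariance \cite[Corollary 3.1]{HH}. Thus $\sqrt N\cM_n(\Gamma)\to\mathcal N(0,\Psi+\pi\Xi)$, and \eqref{eq:taylor} gives (b). \qed

\section{Appendix: the three corrections are needed}\label{sec:app}

\subsection{Models with $\rho\le1/2$}\label{app:fast}
Take $r(x)=-x$, $1\le\sigma\le2$ and $B\equiv b\in(0,1]$. Let $\mathcal R_b(x,dw)=g(x,w)\,dw$. The kernel $\mathcal R_1$ satisfies $\mathcal R_1V\le V/3+2$ and is minorised on compact sets by \eqref{eq:H}. By Harris' theorem, its powers converge geometrically to a rank one kernel $\Pi$, in the operator norm of $|\cdot|_V$. An exponential time of rate $b$ is a geometric sum of exponential times of rate $1$, so
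$$\mathcal R_b=\sum_{j\ge1}b(1-b)^{j-1}\mathcal R_1^j=\Pi+O(b).$$
The map $\varphi\mapsto\E[\varphi(\theta\,\cdot)]$ does not increase $|\cdot|_V$. For small $b$, both $\cQ$ and $\mathcal P_0$ therefore at least halve the $|\cdot|_V$-distance of a function to the constants. So both satisfy \eqref{eq:erg} with $\rho=1/2$. The next two examples are of this type.

\subsection{Asymmetric splitting on a lineage}
Take $\sigma=1$ and $\kappa(z)=(z+\frac12)/(1-2\varepsilon)$ on $[\varepsilon,1-\varepsilon]$. By \eqref{eq:H}, the densities of $\cQ$, of $\mathcal P_0$ and of their invariant laws $\nu$ and $\nu_0$ are locally Lipschitz. Observe the lineage $\emptyset,0,00,\dots$, which is a regular incomplete tree in the sense of \cite{HM}. The data form a Markov chain with kernel $\mathcal P_0$. Since $\int z^2\kappa\le\frac12$, the proof of Theorem \ref{thm:np}(a) applies to $\mathcal P_0$ with $\beta=1$, and $\widehat\nu_n(y)\to\nu_0(y)$ for every $y$.

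Here $\mathcal R_bV=(bV+1)/(b+2)$. So the invariant second moment is $m_2/(b+2-bm_2)$, with $m_2=\int z^2\kappa$ for $\nu_0$ and $m_2=\int z^2\kt$ for $\nu$. The first value of $m_2$ is strictly larger. Hence $\nu_0\ne\nu$, and $\widehat\nu_n$ is inconsistent at some point.

\subsection{Smoothness of $q$ near $(x_0,y_0)$ is not enough}
Take $\sigma=1+\mathbf 1_{[4,\infty)}$, $\kappa$ uniform on $[\frac14,\frac34]$, $(x_0,y_0)=(1,-1)$ and $\alpha=\beta=2$. Choose $G$ with $\int|t|G(t)\,dt\ne0$. Near $(x_0,y_0)$, $q(x,y)$ is $f_-(x)$ times a smooth function of $y$, so it is $C^\infty$.

Let $\zeta(w)=\int\nu(dx)g(x,w)$. By \eqref{eq:H}, $\sigma^2\zeta$ is positive and locally Lipschitz. For $y>0$ we have $\nu(y)=2\int_{4y/3}^{4y}\zeta(w)\,dw/w$. So $\nu'$ is Lipschitz on each side of $1$ and jumps at $1$. It follows that, for some $c\ne0$,
$$G_h\star\nu(1)=\nu(1)+ch+O(h^2),\qquad \nu(\cQ\psi_n)=q(x_0,y_0)\big(\nu(1)+ch_1\big)+O(h_1^2).$$
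Here $h=N^{-1/5}$ and $h_1=h_2=N^{-1/6}$. The bounds \eqref{eq:fluct} use no smoothness, and they give
$$N^{1/6}\big(\widehat q_n(x_0,y_0)-q(x_0,y_0)\big)\longrightarrow c\,q(x_0,y_0)/\nu(1)\ne0$$
in probability. This contradicts the rate $\varpi_n^{-1}N^{-1/3}$ when $\varpi_n=1/\log N$.

\subsection{The sister term does not vanish}
Take reflected Brownian motion on $[0,1]$, $B_\vartheta\equiv\vartheta\in[\frac12,2]$, and $\kappa$ uniform on $[\varepsilon,1-\varepsilon]$. With $\omega=\sqrt{2\vartheta}$,
$$g_\vartheta(x,w)=\frac{\omega}{\sinh\omega}\cosh\big(\omega(x\wedge w)\big)\cosh\big(\omega(1-x\vee w)\big)\ge\frac12 .$$
So $\rho\le1/2$ by Doeblin's argument, and the family $B_\vartheta$ is ordered. The function $\tau=\partial_\vartheta\log g_\vartheta$ is continuous on $[0,1]^2$, and $\tau(x,\cdot)$ is non-constant for every $x$. Hence $\E[\tau(X_\emptyset,Z)^2]\ge c>0$, where $c$ does not depend on $\varepsilon$.

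By \eqref{eq:q}, $\Gamma_i$ is a weighted mean of $\tau(X_\emptyset,\cdot)$ over an interval that contains $Z$ and has length at most $(1-2\varepsilon)/\varepsilon$. As $\varepsilon\uparrow\frac12$, both $\Gamma_0-\tau(X_\emptyset,Z)$ and $\Gamma_1-\tau(X_\emptyset,Z)$ therefore tend to $0$ uniformly. Thus $\Psi\ge c/2$ eventually, and $\Xi/\Psi\to1$. For $\varepsilon$ close to $\frac12$, all hypotheses of \cite[Theorem 22]{HM} hold, yet the asymptotic variance on the full tree is nearly $2/\Psi$ rather than $1/\Psi$.

\end{document}
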